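\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ha}{\mathbb H}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathrm G}
\newcommand{\W}{\mathrm W}
\newcommand{\Og}{\mathrm O}
\newcommand{\Ug}{\mathrm U}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\Ss}{\mathcal S}
\newcommand{\pih}{\pi_{\mathfrak g/\mathfrak h}}
\newcommand{\piz}{\pi_{\mathfrak g/\mathfrak z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\title[Intertwining distributions: a short proof]
{Intertwining distributions for dual pairs\\ with one member compact: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

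\begin{document}

\begin{abstract}
McKee, Pasquale and Przebinda computed the Weyl symbols of the isotypic projections of the Weil representation restricted to a compact member $\G$ of a dual pair $(\G,\G')$. We give a short proof of their two main theorems. The symbol is read off from one Fourier coefficient of a determinant on a maximal torus of $\G$. When $\G$ has the larger rank, the conditions on the highest weight follow from the pattern of zeros in the resulting matrix. The required analytic properties of orbital integrals are deduced from the decay of a Gaussian integral. The same computation handles the second connected component of an orthogonal group.
\end{abstract}

\maketitle
\tableofcontents

\section*{\bf Introduction}

Fix a finite dimensional real symplectic space $\W$, and let $\omega$ be the Weil representation of $\widetilde\Sp(\W)$ attached to the character $r\mapsto e^{2\pi ir}$. The irreducible dual pairs $(\G,\G')$ in $\Sp(\W)$ with $\G$ compact form three families \cite{How79}:
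\[
(\Og_d,\Sp_{2l'}(\R))\,,\qquad (\Ug_l,\Ug_{p,q})\,,\qquad (\Sp_l,\Og^*_{2l'})\,.
\]
Throughout, $l$ and $l'$ are the ranks of $\G$ and $\G'$, and $T(\tilde g)\in\Ss'(\W)$ is the Weyl symbol of $\omega(\tilde g)$. Let $\Pi$ be a genuine irreducible representation of the preimage $\widetilde\G$ of $\G$, with character $\Theta_\Pi$, and put $\check\Theta_\Pi(\tilde g)=\Theta_\Pi(\tilde g^{-1})$. The intertwining distribution \cite{Prz93}
\begin{equation}\label{total}
\int_\G\check\Theta_\Pi(\tilde g)\,T(\tilde g)\,dg
\end{equation}
is $1/\dim\Pi$ times the symbol of the projection onto the $\Pi$-isotypic component of $\omega$. If $\Pi$ corresponds to $\Pi'$ in the sense of Howe \cite{How89}, this projection spans the space of symmetry breaking operators from $\omega$ to $\Pi\otimes\Pi'$.

McKee, Pasquale and Przebinda evaluated \eqref{total} in \cite{MPP25}; see \cite{MPP14} for an earlier account and \cite{MPP23} for two compact unitary groups. Their two main results, \cite[Theorems 4 and 5]{MPP25}, concern
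\[
f_\Pi=\int_{-\G^0}\check\Theta_\Pi(\tilde g)\,T(\tilde g)\,dg\,,
\]
where $\G^0$ is the identity component. This is all of \eqref{total} unless $\G$ is orthogonal. The theorems express $f_\Pi(\phi)$ through Laguerre functions and an orbital integral $F_\phi$ on $\W$. For $l>l'$ they also decide when $f_\Pi\neq0$, which recovers the highest weights listed by Kashiwara and Vergne \cite{KV78}.

The proof in \cite{MPP25} takes up sections 8--10 and several appendices. It lifts the Cayley transform to double covers of a torus. It imports the differentiability and integrability of $F_\phi$ from \cite{MPP20}, where they are derived from Harish-Chandra's theory of orbital integrals on the generally non-compact Lie algebra $\g'$. For $l>l'$ it expands the Fourier transform of a singular orbit over the Weyl group, and then determines case by case which terms survive.

Two observations let us do without these steps. The first is that the Fourier transform of $F_\phi$ is, for $l\le l'$, a polynomial times a Gaussian integral. The elementary decay of that integral already gives all the regularity the theorems need. The case $l>l'$ reduces to $l=l'$ for this purpose. The second is that on a maximal torus the Weyl denominator times $T$ is an integral of $l\times l$ determinants whose $j$-th row depends only on the $j$-th angle. If $l>l'$, then $l-l'$ of the columns are trigonometric polynomials, and column operations turn them into the columns of a smaller Weyl denominator. In a Fourier coefficient each of these becomes either zero or a multiple of a standard basis vector, and the theorem can be read from the matrix.

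We use Weyl's integration and character formulas, Harish-Chandra's formula for regular orbits of a compact group, and the change of variables on $\W$ that accompanies the definition of $F_\phi$. No result proved in \cite{MPP25}, and no estimate from \cite{MPP20}, is assumed.

The idea of combining the formulas of Weyl and Harish-Chandra in Cayley coordinates belongs to \cite{MPP25}. Lemmas \ref{lem:coef}, \ref{lem:det} and \ref{lem:PQ} below have counterparts there. So does the bound in Lemma \ref{lem:F}(a), which serves there to make an integral converge. Integrating Harish-Chandra's determinant row by row, and letting some eigenvalues tend to zero, are familiar devices in random matrix theory \cite{FILZ17,Kie19}. The Fourier relation used in section \ref{sec:small} is known in that subject as the derivative principle \cite{KZ20}. For a circle group the computation is the classical extraction of Laguerre functions from Mehler's formula, as in \cite{HZ19}.

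Sections \ref{sec:notation} and \ref{sec:orbital} fix the notation and prove the one lemma on orbital integrals that we need. The theorems are stated in section \ref{sec:main}. Section \ref{sec:coef} contains the two identities behind them, and sections \ref{sec:small} and \ref{sec:large} treat $l\le l'$ and $l>l'$. Section \ref{sec:orth}, on which the main theorems do not depend, computes the rest of \eqref{total} for orthogonal groups. An appendix defines the special functions.

\section{\bf Notation and preliminaries}\label{sec:notation}

We assume $l,l'\ge1$; for $\G=\Og_1$ there is nothing to integrate. The sign $\doteq$ means equality up to a non-zero factor that depends only on the dual pair. The following table defines our parameters.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|c|c|c|c|c}
\G&\D&d&d'&\nu&\beta&\rho_1&2\delta&m_k&E(t)\\ \hline
\Ug_l&\C&l&l'&l'&2\pi&\frac{l-1}2&l'-l+1&k-1&e^{it}\\
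\Og_{2l}&\R&2l&2l'&2l'&2\pi&l-1&2(l'-l)+2&2k-2&e^{it}+e^{-it}\\
\Og_{2l+1}&\R&2l+1&2l'&2l'&2\pi&l-\frac12&2(l'-l)+1&2k-1&e^{it}-e^{-it}\\
\Sp_l&\Ha&l&l'&2l'&4\pi&l&2(l'-l)&2k-1&e^{it}-e^{-it}
\end{array}
\]
In every row $2\delta=\nu-2\rho_1$. If $\D\ne\C$ we set $(p,q)=(l',0)$, so that always $p+q=l'$. Let $\epsilon_k=1$ for $k\le p$ and $\epsilon_k=-1$ for $k>p$.

The group $\G=\{g\in\mathrm M_d(\D);\ gg^*=1\}$ acts on $\W=\mathrm M_{d,d'}(\D)$ from the left. If $\D\neq\R$, let $J_j\in\mathrm M_d(\D)$ have the single non-zero entry $-i$ in the $j$-th diagonal place. If $\D=\R$, let it have $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ as its $j$-th diagonal block and zeros elsewhere. Define $J'_k\in\mathrm M_{d'}(\D)$ in the same way, and put $S=\sum_{k=1}^{l'}\epsilon_kJ'_k$. The group $\G'=\{g';\ g'Sg'^*=S\}$ acts on $\W$ from the right. Writing $\tr$ for the trace over $\R$, set
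\[
\langle w,w'\rangle=2\tr(wSw'^*)\,,\qquad \tau(w)=wSw^*\in\g\,,\qquad B(x,y)=\pi\tr(xy)\,.
\]
Then $\frac\pi2\langle xw,w\rangle=B(x,\tau(w))$ for $x\in\g$. These are the conventions of \cite[section 3]{MPP25}, written in matrices.

Identify the Cartan subalgebra $\h=\sum_j\R J_j$ with $\R^l$, so that $B(x,y)=-\beta\,x\cdot y$. The Weyl group $W(\G,\h)$ consists of the permutations if $\D=\C$, and of all signed permutations otherwise. Put $l''=\min(l,l')$ and $n=l-l''$, and embed $\R^{l''}$ in $\h$ by the first $l''$ coordinates. We normalize the products of roots as the real polynomials
\[
\pih(x)=\det\big[x_j^{m_k}\big]_{j,k\le l}\,,\qquad
\piz(y)=\det\big[y_j^{m_{n+k}}\big]_{j,k\le l''}\,.
\]
They coincide when $l\le l'$. Let $\sgn$ be the character of $W(\G,\h)$ by which $\pih$ transforms; a function transforming by $\sgn$ is called skew. Expanding the determinant gives
\begin{equation}\label{alt}
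\det\big[E(u_jv_k)\big]_{j,k\le l}=\sum_{s\in W(\G,\h)}\sgn(s)\,e^{iu\cdot sv}\,.
\end{equation}

Weights are written in the basis $e_j(x)=-ix_j$, with the usual positive roots, so that $\rho_j=\rho_1-j+1$. The highest weight $\lambda$ of $\Pi$ has weakly decreasing coordinates. They lie in $\frac{p-q}2+\Z$ if $\D=\C$, and are non-negative integers otherwise (for $\Og_{2l}$ we choose $\lambda_l\ge0$). Hence $\mu=\lambda+\rho$ satisfies
\[
\mu_1>\dots>\mu_l\,,\qquad \mu_j\pm\delta\in\Z\,.
\]
Fix a preimage $z\in\widetilde\G$ of $-1$; it is called $\tilde c(0)$ in \cite{MPP25}. Let $\chi_\Pi$ be the central character of $\Pi$. Put $\kappa_\Pi=\kappa_0\,\chi_\Pi(z^{-1})$, where $\kappa_0=\frac12$ if $\G=\Og_{2l}$ and $\lambda_l=0$, and $\kappa_0=1$ otherwise.

We recall three classical formulas. The Haar measure of $\G$ has mass one. Let $I=(-\pi,\pi)^l$ and $\Delta(\theta)=\prod_{\alpha>0}(e^{\alpha(\theta)/2}-e^{-\alpha(\theta)/2})$ for $\theta\in\h$. Weyl's integration formula states that, for invariant functions $u$,
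\begin{equation}\label{weylint}
\int_{\G^0}u(g)\,dg\doteq\int_Iu(\exp\theta)|\Delta(\theta)|^2\,d\theta\,,\qquad
\int_\g u(x)\,dx\doteq\int_\h u(x)\,\pih(x)^2\,dx\,.
\end{equation}
With $\exp$ taken in $\widetilde\G$, Weyl's character formula reads
\begin{equation}\label{weylchar}
\overline{\Theta_\Pi(\exp\theta)\Delta(\theta)}=\kappa_0\det\big[E(\mu_j\theta_k)\big]\,.
\end{equation}
Harish-Chandra's formula \cite[Theorem 2]{Har57}, written out for our groups in \cite[section 1]{FILZ17}, is
\begin{equation}\label{HC}
\pih(x)\pih(y)\int_\G e^{iB(x,gyg^{-1})}\,dg\doteq\det\big[E(-\beta x_jy_k)\big]\qquad(x,y\in\h)\,.
\end{equation}

Finally, $T$ is the continuous, conjugation-equivariant map given on $\widetilde\G$ by the following formula \cite[section 4]{AP14}. If $U=(g-1)\W$ and $c(g)=(g+1)(g-1)^{-1}$ on $U$, then
\begin{equation}\label{T}
T(\tilde g)(\phi)=\xi\int_Ue^{\frac{\pi i}2\langle c(g)w,w\rangle}\phi(w)\,dw\,,\qquad
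\xi^2=i^{\dim U}\det(g-1)_U^{-1}\,,
\end{equation}
where the sign of $\xi$ distinguishes the two preimages of $g$.

\section{\bf Orbital integrals on $\W$}\label{sec:orbital}

Let $Y'=\{y\in\R^{l'};\ \epsilon_ky_k>0\text{ for all }k\}$, and let $\Sigma_p$ denote the symmetric group. Set
\[
(Y,\Gamma)=\begin{cases}(\h,\,W(\G,\h))&\text{if }l\le l'\,,\\ (Y',\,\Sigma_p\times\Sigma_q)&\text{if }l>l'\,.\end{cases}
\]
For $\phi\in\Ss(\W)$ let $\phi^\G$ be its average over $\G$, and let $F_\phi$ be the orbital integral of \cite[Definition 3.2]{MPP20}. It is the $\Gamma$-skew function on $Y$, zero outside $\tau(\W)$, obtained by integrating $\phi$ over the $\G\G'$-orbit lying above a regular point $y$ and multiplying by a product of roots of $\g'$.

If $l\ge l'$ and $y\in Y'$, this orbit contains the matrix $w_y$ whose only non-zero entries are the diagonal ones $|y_1|^{1/2},\dots,|y_{l'}|^{1/2}$, each repeated twice if $\D=\R$. The stabilizer of $w_y$ is compact, so the definition becomes
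\begin{equation}\label{Fdef}
F_\phi(y)\doteq\pi_{\g'/\h'}(y)\int_{\G'}\phi^\G(w_yg')\,dg'\qquad(y\in Y')\,.
\end{equation}
Here $\pi_{\g'/\h'}$ is the product of the positive roots of $\g'$.

For all $l$ and $l'$, the change of variables known as the Weyl--Harish-Chandra formula on $\W$ \cite[Theorem 21]{MPP15} says the following. Once $F_\phi$ is multiplied by a suitable constant, as we assume, the $\Gamma$-invariant function $\piz F_\phi$ is integrable and
\begin{equation}\label{density}
\int_\W\Psi(\tau(w))\,\phi(w)\,dw=\int_Y\Psi(y)\,\piz(y)F_\phi(y)\,dy
\end{equation}
for every bounded $\G$-invariant Borel function $\Psi$ on $\g$. In other words, $\piz F_\phi$ is the density of the eigenvalues of $\tau(w)$ with respect to $\phi\,dw$. This determines $F_\phi$ almost everywhere.

Consider the $\G$-invariant function
\[
N_\phi(x)=\int_\W e^{iB(x,\tau(w))}\phi^\G(w)\,dw\qquad(x\in\g)\,.
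\]

\begin{lem}\label{lem:F}
Let $\phi\in\Ss(\W)$.
\begin{enumerate}
\item[(a)] There is a constant $C_\phi$ such that
\[
|\pih(x)N_\phi(x)|\le C_\phi\prod_{j=1}^l(1+|x_j|)^{m_l-\nu}\qquad(x\in\h)\,.
\]
Here $\nu-m_l\ge2\delta$, and $\nu-m_l\ge1$ if $l\le l'$.
\item[(b)] $F_\phi\in L^1(Y)\cap L^2(Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The phase $B(x,\tau(w))$ equals $\sum_jx_jB(J_j,\tau(w))$. Here $B(J_j,\tau(w))$ depends only on the rows of $w$ in $J_j\W$, and is a non-degenerate quadratic form on that space, which has dimension $2\nu$. The Fourier transform of $e^{ix_jB(J_j,\tau(\cdot))}$ on $J_j\W$ therefore has constant modulus, proportional to $|x_j|^{-\nu}$ \cite[Theorem 7.6.1]{Hor83}. Apply Parseval's formula in those $J_j\W$ for which $|x_j|\ge1$. Since every partial Fourier transform of $\phi^\G$ is integrable, $|N_\phi(x)|\le C\prod_j(1+|x_j|)^{-\nu}$. The polynomial $\pih$ has degree $m_l$ in each variable, and the two inequalities come from the table.

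(b) Let $l\le l'$. By (a) and \eqref{weylint}, $N_\phi\in L^2(\g)$. But $N_\phi$ is the Fourier transform of the finite invariant measure $\tau_*(\phi^\G dw)$. By Plancherel's theorem this measure has an invariant density $\psi\in L^2(\g)$. Comparing \eqref{density} with \eqref{weylint} gives $F_\phi\doteq\pih\psi|_\h$, so $F_\phi\in L^2(\h)$. Replacing $\phi$ by $(1+|\tau|^2)^l\phi$, with an invariant Euclidean norm on $\g$, shows that $(1+|y|^2)^lF_\phi\in L^2(\h)$. Hence $F_\phi\in L^1(\h)$.

Let $l>l'$. The matrices $w_yg'$ lie in the space $\W_0=\mathrm M_{d'}(\D)$ formed by the first $d'$ rows. This space carries a dual pair $(\G_0,\G')$ of equal ranks. By \eqref{Fdef}, $F_\phi$ agrees on $Y'$, up to a constant, with the orbital integral of $\phi^\G|_{\W_0}$ for that pair. So the first case applies.
\end{proof}

\section{\bf Main results}\label{sec:main}

Define the integers $a_j=1-\delta-\mu_j$ and $b_j=1-\delta+\mu_j$. With $P_{a,b}$ and $Q_{a,b}$ as in Appendix \ref{app}, put
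\[
p_j(y)=P_{a_j,b_j}(\beta y)e^{-\beta|y|}\,,\qquad q_j(t)=\beta^{-1}Q_{a_j,b_j}(\beta^{-1}t)\,,\qquad
u_j=p_j+q_j(-\partial)\delta_0\,,
\]
where $\delta_0$ is the Dirac measure on $\R$. The next two statements are \cite[Theorems 4 and 5]{MPP25}. Both hold for every genuine irreducible $\Pi$ and every $\phi\in\Ss(\W)$.

\begin{thm}\label{thm:small}
Suppose $l\le l'$. The derivatives $\partial^\alpha F_\phi$ with $\max_j\alpha_j\le2\delta-2$ are bounded and continuous on $\h$, and
\begin{equation}\label{eq:small}
f_\Pi(\phi)\doteq\kappa_\Pi\int_{\h\cap\tau(\W)}\prod_{j=1}^l\big(p_j(y_j)+q_j(-\partial_{y_j})\delta_0(y_j)\big)\,F_\phi(y)\,dy\,.
\end{equation}
The product under the integral sign is
\begin{enumerate}
\item a function exactly when the $q_j$ vanish, that is, when $l=l'$ and $\G\ne\Og_{2l}$;
\item a measure with Dirac factors exactly when the $q_j$ are non-zero constants, that is, when $l=l'$ and $\G=\Og_{2l}$, or $l'=l+1$ and $\D\ne\R$.
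\end{enumerate}
Otherwise it is not a measure.
\end{thm}

For $l>l'$, let $\sigma(j)=j$ if $1\le j\le p$ and $\sigma(j)=j+n$ if $p<j\le l'$.

\begin{thm}\label{thm:large}
Suppose $l>l'$. Then $f_\Pi\ne0$ if and only if
\begin{enumerate}
\item[(a)] $\lambda_j=0$ for $l'<j\le l$, in the case $\D=\R$ or $\Ha$;
\item[(b)] $\lambda_j=\frac{p-q}2$ for $p<j\le l-q$, in the case $\D=\C$.
\end{enumerate}
When this holds,
\begin{equation}\label{eq:large}
f_\Pi(\phi)\doteq\kappa_\Pi\int_Y\prod_{j=1}^{l'}p_{\sigma(j)}(y_j)\,F_\phi(y)\,dy\,.
\end{equation}
Moreover, on the set where $\piz\ne0$,
\[
\Phi(y)=\frac1{\piz(y)}\sum_{s\in\Gamma}\sgn(s)\prod_{j=1}^{l'}p_{\sigma(j)}((sy)_j)\qquad(y\in Y)
\]
is real-valued, continuous, $\Gamma$-invariant and not identically zero. Define a $\G\G'$-invariant function almost everywhere on $\W$ by $\Phi^\sharp(w)=\Phi(y)$ if $\tau(w)$ is conjugate to $y$. Then, with absolutely convergent integrals,
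\begin{equation}\label{eq:sharp}
f_\Pi(\phi)\doteq\kappa_\Pi\int_Y\Phi(y)\piz(y)F_\phi(y)\,dy=\kappa_\Pi\int_\W\Phi^\sharp(w)\phi(w)\,dw\,.
\end{equation}
\end{thm}

\begin{rem}
In \cite{MPP25} the set $Y'$ is $\tau'(\h_{\bar1}^{reg})$ up to a null set, $\sigma$ is $s_0^{-1}$, and $\Sigma_p\times\Sigma_q$ is $W(\G',\h')$. The further inequalities listed there under (a) and (b) follow from $\lambda_1\ge\dots\ge\lambda_l$. On $Y$ we have
\[
p_{\sigma(j)}(y_j)=2\pi P_{a_{\sigma(j)},b_{\sigma(j)},2\epsilon_j}(\beta y_j)e^{-\beta|y_j|}\,,
\]
so our $\Phi$ is a constant multiple of the function $\Phi$ of that paper.
\end{rem}

For $\G=\Og_d$ it remains to find the part $f_\Pi^-$ of \eqref{total} that comes from $\G\setminus(-\G^0)$. If $d=2l$ and $\lambda_l>0$, then $\Theta_\Pi$ vanishes there and $f_\Pi^-=0$. Let $\W_s\subset\W$ consist of the matrices with last row zero. It carries the dual pair $(\G_s,\G')$ with $\G_s=\Og_{d-1}$, whose objects we mark with $s$. If $l_s=0$, then $F^s$ is integration over $\W_s$. The following supplement recovers the formulas of \cite[Theorems 6, 7, 8 and 10]{MPP25}.

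\begin{thm}\label{thm:orth}
Let $\G=\Og_d$, and suppose that $d$ is odd or $\lambda_l=0$. There is a sign $\varepsilon_\Pi$ with the properties below. It equals $(-1)^{\lambda_1+\dots+\lambda_l}$ if $d$ is odd, and $\varepsilon_{\Pi\otimes\det}=-\varepsilon_\Pi$ if $d$ is even.
\begin{enumerate}
\item If $l\le l'$, then
\[
f_\Pi^-(\phi)\doteq\varepsilon_\Pi\int_{\h_s}\prod_{j=1}^{l_s}u_j(y_j)\,F^s_{\phi^\G|_{\W_s}}(y)\,dy\,.
\]
\item If $l>l'$, then $f_\Pi^-=0$ unless condition \textup{(a)} of Theorem \ref{thm:large} holds. In that case
\[
f_\Pi^-(\phi)\doteq\varepsilon_\Pi\int_Y\prod_{j=1}^{l'}p_j(y_j)\,F_\phi(y)\,dy\,.
\]
Exactly one of $\Pi$ and $\Pi\otimes\det$ then occurs in $\omega$, and for that one $f_\Pi^-=f_\Pi$.
\end{enumerate}
\end{thm}

\section{\bf The integral over $-\G^0$ as a Fourier coefficient}\label{sec:coef}

From now on $\theta\in I$ and $x\in\h$ are related by $x_j=\tan(\theta_j/2)$. Then
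\begin{equation}\label{half}
1\pm ix_j=e^{\pm i\theta_j/2}\big/\cos\tfrac{\theta_j}2\,.
\end{equation}
Define
\[
A_\phi(\theta)=\Big(\prod_{j=1}^l\cos^{-2\delta}\tfrac{\theta_j}2\Big)\,\pih(x)N_\phi(x)\,.
\]
This function is skew, and it is bounded by Lemma \ref{lem:F}(a).

\begin{lem}\label{lem:coef}
$\displaystyle f_\Pi(\phi)\doteq\kappa_\Pi\int_Ie^{i\mu\cdot\theta}A_\phi(\theta)\,d\theta$.
\end{lem}

\begin{proof}
For $g=-\exp\theta$ we have $c(g)=x$ and $\det(g-1)_\W\doteq\prod_j\cos^{2\nu}(\theta_j/2)$. So \eqref{T} and continuity in $\theta$ give
\[
T(z\exp\theta)(\phi^\G)\doteq\Big(\prod_j\cos^{-\nu}\tfrac{\theta_j}2\Big)N_\phi(x)\,.
\]
Next, $\sin\frac{\theta_j\pm\theta_k}2=(x_j\pm x_k)\cos\frac{\theta_j}2\cos\frac{\theta_k}2$ and $\sin\frac{\theta_j}2=x_j\cos\frac{\theta_j}2$. Multiplying over the positive roots,
\[
\Delta(\theta)\doteq\pih(x)\prod_j\cos^{2\rho_1}\tfrac{\theta_j}2\,.
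\]
Hence $\Delta(\theta)\,T(z\exp\theta)(\phi^\G)\doteq A_\phi(\theta)$. As $f_\Pi$ is $\G$-invariant, we may replace $\phi$ by $\phi^\G$. Then \eqref{weylint} and \eqref{weylchar} yield
\[
f_\Pi(\phi)\doteq\kappa_\Pi\int_I\det\big[E(\mu_j\theta_k)\big]A_\phi(\theta)\,d\theta\,.
\]
Since $A_\phi$ is skew, all the terms of \eqref{alt} contribute equally.
\end{proof}

We write $[\,C_{jk}\mid D_{jk}\,]$ for the $l\times l$ matrix, with rows indexed by $j$, made of $l''$ columns $C_{jk}$ followed by $n$ columns $D_{jk}$.

\begin{lem}\label{lem:det}
For $x\in\h$,
\[
\pih(x)N_\phi(x)\doteq\int_Y\det\big[\,E(-\beta x_jy_k)\mid x_j^{m_k}\,\big]F_\phi(y)\,dy\,.
\]
\end{lem}

\begin{proof}
Let $\Psi(y)=\int_\G e^{iB(x,gyg^{-1})}dg$, so that $N_\phi(x)=\int_\W\Psi(\tau(w))\phi(w)\,dw$. By \eqref{density} it suffices to show that, for $y\in\R^{l''}$,
\begin{equation}\label{confluent}
\pih(x)\piz(y)\Psi(y)\doteq\det\big[\,E(-\beta x_jy_k)\mid x_j^{m_k}\,\big]\,.
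\end{equation}
If $n=0$ this is \eqref{HC}. Otherwise choose $\eta\in\R^n$ with $V=\det[\eta_j^{m_k}]_{j,k\le n}\ne0$, and apply \eqref{HC} at the point $(y,t\eta)\in\h$. Let $M=m_1+\dots+m_n$.

The Taylor series of $E$ contains exactly the powers $m_1<m_2<\cdots$. Expand the last $n$ columns on the right of \eqref{HC} in this series. Terms with a repeated power vanish, so the determinant is a fixed non-zero multiple of $t^MV\det[\,E(-\beta x_jy_k)\mid x_j^{m_k}\,]$, up to $O(t^{M+1})$. Likewise $\pih(y,t\eta)=\pm t^MV\piz(y)+O(t^{M+1})$. Divide by $t^MV$ and let $t\to0$.
\end{proof}

Both proofs below use one substitution. Put $R_j(x)=(1+ix)^{-a_j}(1-ix)^{-b_j}$ for real $x$. By \eqref{half} and Lemma \ref{lem:PQ}, in one variable,
\begin{equation}\label{subst}
e^{i\mu_j\theta}\cos^{-2\delta}\tfrac\theta2\,d\theta=2R_j(x)\,dx\,,\qquad
R_j(x)=\frac\beta{2\pi}\int_\R u_j(y)e^{i\beta xy}\,dy\,.
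\end{equation}
Also $a_j+b_j=2-2\delta$. So $q_j=0$ if $2\delta<2$, and otherwise $q_j$ has degree $2\delta-2$.

\section{\bf Proof of Theorem \ref{thm:small}}\label{sec:small}

Let $\widehat F_\phi(x)=\int_\h F_\phi(y)e^{-i\beta x\cdot y}dy$. Since $F_\phi$ is skew and integrable, Lemma \ref{lem:det} and \eqref{alt} give $\pih N_\phi\doteq\widehat F_\phi$. By Lemma \ref{lem:coef} and \eqref{subst},
\[
f_\Pi(\phi)\doteq\kappa_\Pi\int_\h\prod_jR_j(x_j)\,\widehat F_\phi(x)\,dx\,.
\]
We claim that the last integral equals $(u_1\otimes\dots\otimes u_l)(F_\phi)$.

If $2\delta<2$, then $u_j=p_j\in L^2(\R)$ and $F_\phi\in L^2(\h)$, and the claim is Parseval's formula. If $2\delta\ge2$, then $\widehat F_\phi(x)\prod_j(1+|x_j|)^{2\delta-2}$ is integrable by Lemma \ref{lem:F}(a). So the inversion formula
\[
F_\phi(y)=\Big(\frac\beta{2\pi}\Big)^l\int_\h\widehat F_\phi(x)e^{i\beta x\cdot y}\,dx
\]
can be differentiated under the integral sign $2\delta-2$ times in each variable, and the derivatives are bounded and continuous. Each $u_j$ is an integrable function plus derivatives of $\delta_0$ of order at most $2\delta-2$. We may therefore apply $u_1\otimes\dots\otimes u_l$ under the integral sign, and \eqref{subst} gives the claim. As $F_\phi$ vanishes outside $\tau(\W)$, this proves \eqref{eq:small}.

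A tensor product of non-zero distributions is a function, or a measure, exactly when each factor is. The factor $u_j$ is a function if $2\delta<2$, a measure with an atom if $2\delta=2$, and not a measure if $2\delta>2$. The column $2\delta$ of the table now gives the last assertions. \qed

\section{\bf Proof of Theorem \ref{thm:large}}\label{sec:large}

Now $n=l-l'\ge1$. Put $\rho''_k=-\delta-k+1$ for $1\le k\le n$. The table shows that
\begin{equation}\label{range}
m_n\le-2\delta<m_{n+1}\,,\qquad |\rho''_k|\le-\delta\,.
\end{equation}
If $\D\ne\C$, then $\rho''_k=\rho_{l'+k}\ge0$. If $\D=\C$, then $\rho''_k=\rho_{p+k}+\frac{p-q}2$ and $\rho''_n=\delta$. In both cases the condition in the theorem says that
\begin{equation}\label{string}
\mu_{p+k}=\rho''_k\qquad(1\le k\le n)\,.
\end{equation}

\subsection{\bf Column operations}
For $r=\pm\rho''_k$, formula \eqref{half} gives
\[
e^{ir\theta}=\cos^{-2\delta}\tfrac\theta2\cdot(1+ix)^{r-\delta}(1-ix)^{-r-\delta}\,,
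\]
and both exponents are non-negative integers. So $E(-\rho''_k\theta)$ is $\cos^{-2\delta}\frac\theta2$ times a polynomial in $x$ of degree at most $-2\delta$, which is even or odd if $E$ is. By \eqref{range}, this polynomial is a combination of $x^{m_1},\dots,x^{m_n}$. The $n$ functions $E(-\rho''_k\theta)$ are linearly independent. Hence they span the same space as the $n$ functions $x^{m_k}\cos^{-2\delta}\frac\theta2$.

Multiply the $j$-th row in Lemma \ref{lem:det} by $\cos^{-2\delta}(\theta_j/2)$ and make this change of basis in the last $n$ columns. We get
\begin{equation}\label{master}
A_\phi(\theta)\doteq\int_Y\det\Big[\,\cos^{-2\delta}\tfrac{\theta_j}2\,E(-\beta x_jy_k)\ \Big|\ E(-\rho''_k\theta_j)\,\Big]F_\phi(y)\,dy\,.
\end{equation}

\subsection{\bf Integration of the rows}
Since $\delta\le0$, the determinant in \eqref{master} is bounded, and $F_\phi$ is integrable. So in Lemma \ref{lem:coef} we may integrate over $\theta$ first. This amounts to integrating the $j$-th row against $e^{i\mu_j\theta_j}d\theta_j$.

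Here $q_j=0$ and $R_j\in L^1(\R)$. By \eqref{subst} and Fourier inversion, the entries in the first $l'$ columns become $2\tilde p_j(y_k)$. The function $\tilde p_j(y)$ is $p_j(y)$ if $\D=\C$, and is $p_j(y)\pm p_j(-y)$ otherwise, with the sign occurring in $E$.

In the last $n$ columns we use the orthogonality of exponentials. The numbers $\mu_j\pm\rho''_k$ are integers, and $\mu_j,\rho''_k\ge0$ if $\D\ne\C$. So the entry is $0$ unless $\mu_j=\rho''_k$, when it is a non-zero constant depending only on the column. Thus
\begin{equation}\label{answer}
f_\Pi(\phi)\doteq\kappa_\Pi\int_YD(y)F_\phi(y)\,dy\,,\qquad
D(y)=\det\big[\,\tilde p_j(y_k)\ \big|\ \mathbf 1_{\mu_j=\rho''_k}\,\big]\,.
\end{equation}

\subsection{\bf The pattern of zeros}
If some $\rho''_k$ is not among the $\mu_j$, the matrix has a zero column and $f_\Pi=0$. Otherwise, since the $\mu_j$ decrease strictly and differ by integers, there is $j_0$ with $\mu_{j_0+k}=\rho''_k$ for $1\le k\le n$. If $\D\ne\C$, then $\mu_l\ge\rho_l=\rho''_n$ forces $j_0=l'$. Up to a sign depending on $j_0$, $D$ is the minor $\det[\tilde p_j(y_k)]$ formed by the rows $j\le j_0$ and $j>j_0+n$.

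For $j\le j_0$ we have $\mu_j>-\delta$, so $a_j\le0$ and $b_j\ge2$. By Lemma \ref{lem:PQ}, $p_j$ vanishes for $y<0$, and for $y>0$ it is $e^{-\beta y}$ times a polynomial of degree $b_j-1$. Rows $j>j_0+n$ occur only if $\D=\C$, and then $\mu_j<\delta$. So $p_j$ vanishes for $y>0$, and for $y<0$ it is $e^{\beta y}$ times a polynomial of degree $a_j-1$.

On $Y$ the first $p$ coordinates are positive and the last $q$ are negative. The matrix of the minor therefore equals $[p_j(y_k)]$ and is block diagonal, with blocks of sizes $j_0\times p$ and $(l'-j_0)\times q$. It is singular unless $j_0=p$. Hence $f_\Pi=0$ unless \eqref{string} holds.

Suppose that \eqref{string} holds. Expanding the two square blocks gives $D\doteq\Phi\,\piz$. Since $F_\phi$ is $\Gamma$-skew, \eqref{answer} becomes \eqref{eq:large} and the first half of \eqref{eq:sharp}. The function $\Phi$ is visibly real and continuous where $\piz\ne0$, and it is invariant as a quotient of two skew functions. Within each block the polynomials have distinct degrees, so $\Phi$ is not identically zero.

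Finally, $\Phi\,\piz$ is bounded and $F_\phi\in L^1(Y)$. For $\phi\ge0$, monotone convergence in \eqref{density} shows that $\Phi^\sharp\phi$ is integrable. The same follows for all $\phi$, since every Schwartz function is dominated by a non-negative one. Now \eqref{density} gives the second half of \eqref{eq:sharp}. If $y$ is regular and $\Phi(y)\neq0$, then $\Phi^\sharp$ is continuous and non-zero near $w_y$. Thus $f_\Pi\ne0$. \qed

\section{\bf The special case of the orthogonal groups}\label{sec:orth}

\begin{proof}[Proof of Theorem \ref{thm:orth}]
The component $\G\setminus(-\G^0)$ is $h\G^0$, where $h=\diag(-1,\dots,-1,1)$. Fix a preimage $\tilde h$ of $h$, taking $\tilde h=\exp(\pi\sum_jJ_j)$ if $d$ is odd. For $\theta\in I_s$ put $\Delta^-(\theta)=\Delta_s(\theta)\prod_j\cos(\theta_j/2)$. Weyl's formulas on this component are
\begin{gather*}
\int_{h\G^0}u(g)\,dg\doteq\int_{I_s}u(h\exp\theta)|\Delta^-(\theta)|^2\,d\theta\,,\\
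\overline{\Theta_\Pi(\tilde h\exp\theta)\Delta^-(\theta)}\doteq\varepsilon_\Pi\det\big[E_s(\mu_j\theta_k)\big]_{j,k\le l_s}\,.
\end{gather*}
For odd $d$ they result from \eqref{weylint} and \eqref{weylchar} by the shift $\theta_j\mapsto\theta_j+\pi$, because
\[
\sin\mu_j(\theta+\pi)=(-1)^{\lambda_j+l-j}\cos\mu_j\theta\,.
\]
For even $d$, $\Delta^-$ is a multiple of the Weyl denominator of type $C_{l-1}$, and $\Pi$ is a representation of $\G$ twisted by a fixed genuine character. The formulas are then those of \cite[Chapter VII, \S9]{Wey39}; see also \cite[Theorems 2.5 and 2.6]{Wen01}.

We have $(h\exp\theta-1)\W=\W_s$ and $2\delta=2\delta_s-1$. With $\psi=\phi^\G|_{\W_s}$, the proof of Lemma \ref{lem:coef} therefore gives
\[
f_\Pi^-(\phi)\doteq\varepsilon_\Pi\int_{I_s}\Big(\prod_{j=1}^{l_s}e^{i\mu_j\theta_j}\cos^{-2\delta}\tfrac{\theta_j}2\Big)\,\pi_{\g_s/\h_s}(x)N^s_\psi(x)\,d\theta\,.
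\]
This is the integral of that lemma for the pair $(\G_s,\G')$, with $\delta$ in place of $\delta_s$.

If $l_s\le l'$, section \ref{sec:small} applies unchanged, because $\delta<\delta_s$ only lowers the decay required. This proves the formula in (1) whenever $l_s\le l'$.

If $l_s>l'$, let $n_s=l_s-l'$. Either $E_s$ is even and $-2\delta=2n_s-1$, or $E_s$ is odd and $-2\delta=2n_s$. So \eqref{range} holds for $\G_s$ with this $\delta$, and $\rho''_k=\rho_{l'+k}>0$ for $k\le n_s$. Section \ref{sec:large} then applies unchanged. It shows that $f_\Pi^-=0$ unless (a) holds, and gives the formula in (2) with $F^s_\psi$ in place of $F_\phi$. The same is true in the remaining case $l_s=l'<l$. Indeed, there (a) is the assumption $\lambda_l=0$, and $\delta=0$ and $a_j\le0$ for $j\le l'$, so that $u_j=p_j$ vanishes for $y<0$. By \eqref{Fdef}, $F^s_\psi\doteq F_\phi$ on $Y'$ whenever $l_s\ge l'$. This proves the formula in (2).

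Suppose $l>l'$ and (a) holds. By Theorem \ref{thm:large}, $f_\Pi\ne0$ and $f^-_\Pi=tf_\Pi$ for some scalar $t$. The representations $\Pi$ and $\Pi\otimes\det$ are inequivalent. The symbols of their isotypic projections are non-zero multiples of $(1+t)f_\Pi$ and $(1-t)f_\Pi$. Two non-zero proportional operators cannot have orthogonal ranges, so $t=\pm1$. This is the last assertion.
\end{proof}

\appendix
\section{\bf The functions $P_{a,b}$ and $Q_{a,b}$}\label{app}

For integers $a$ and $b$, let $(a)_k=a(a+1)\cdots(a+k-1)$ and
\[
P_{a,b,2}(\xi)=\sum_{k=0}^{b-1}\frac{(a)_k\,2^{-a-k}}{k!\,(b-1-k)!}\,\xi^{b-1-k}\,,\qquad
P_{a,b,-2}(\xi)=P_{b,a,2}(-\xi)\,,
\]
an empty sum being zero. Set $P_{a,b}(\xi)=2\pi P_{a,b,\pm2}(\xi)$ for $\pm\xi>0$. Let $Q_{a,b}(t)$ be $2\pi$ times the polynomial part of the rational function $(1+t)^{-a}(1-t)^{-b}$. These are the functions of \cite[Appendix D]{MPP25}.

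\begin{lem}\label{lem:PQ}
On $\xi>0$, the function $P_{a,b}$ is zero if $b\le0$ and is a polynomial of degree $b-1$ otherwise. The same holds on $\xi<0$ with $a$ in place of $b$. The polynomial $Q_{a,b}$ is zero if $a+b>0$ and has degree $-a-b$ otherwise. For real $x$,
\[
2\pi(1+ix)^{-a}(1-ix)^{-b}=\int_\R P_{a,b}(\xi)e^{-|\xi|}e^{ix\xi}\,d\xi+Q_{a,b}(ix)\,.
\]
\end{lem}

\begin{proof}
The degrees are clear from the definitions. The identity is the partial fraction decomposition of $(1+t)^{-a}(1-t)^{-b}$ at $t=ix$. By the binomial series, the principal part at $t=1$ is
\[
\sum_{k=0}^{b-1}\frac{(a)_k}{k!}2^{-a-k}(1-t)^{k-b}=\int_0^\infty P_{a,b,2}(\xi)e^{-\xi}e^{t\xi}\,d\xi\qquad(\operatorname{Re}t<1)\,.
\]
The principal part at $t=-1$ is obtained by exchanging $a$ and $b$ and changing the signs of $t$ and $\xi$.
\end{proof}

\end{document}
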